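\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\la{\langle}
\def\ra{\rangle}
\def\proj{\operatorname{proj}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\ve{\varepsilon}

\begin{document}

\title[almost everywhere divergence]
{Almost everywhere divergence of orthogonal expansions of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carleson's theorem is shown to fail for orthogonal polynomials of two or more
variables. On every convex body, for a generic positive continuous weight, the
expansion of a generic continuous function diverges almost everywhere, and the
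Menshov--Rademacher bound for the partial sums cannot be improved. Such weights
can be taken arbitrarily close to the reflection invariant weights on the
sphere, the ball and the simplex, with any modulus of continuity of larger
order than $1/\log(1/t)$. Dini continuous factors, on the other hand, preserve
the maximal inequality, so that the exponent of the logarithm is sharp on the
cube.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in $\RR^d$ and let $\Pi_n^d$ be the space of
polynomials of total degree at most $n$. For a weight function $W$ on $K$ we
write $\|\cdot\|_W$ for the norm of $L^2(W)$. The $n$-th partial sum of the
orthogonal expansion of $f$,
$$
 S_n(W;f)=\sum_{k=0}^n \proj_k f ,
$$
is the orthogonal projection of $f$ onto $\Pi_n^d$ in $L^2(W)$. The same
notation is used on the unit sphere $S^d\subset\RR^{d+1}$, where the principal
example is Dunkl's weight $h_\kappa^2$,
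\begin{equation}\label{eq:h}
 h_\kappa(x)=\prod_{v\in R_+}|\la x,v\ra|^{\kappa_v},\qquad \kappa_v\ge 0 .
\end{equation}
Here $R_+$ is a positive root system and $\kappa$ is invariant under its
reflection group. The companions of this weight on the unit ball $B^d$ and on
the simplex $T^d$ are, for $\mu\ge0$,
\begin{align}
 W^B_{\kappa,\mu}(x)&=h_\kappa^2(x)(1-|x|^2)^{\mu-1/2},\label{eq:WB}\\
 W^T_{\kappa,\mu}(x)&=\frac{h_\kappa^2(\sqrt{x_1},\ldots,\sqrt{x_d})}
 {\sqrt{x_1\cdots x_d}}\,(1-x_1-\cdots-x_d)^{\mu-1/2},\label{eq:WT}
\end{align}
where $|x|$ is the Euclidean norm and $h_\kappa$ in \eqref{eq:WT} is even in
each variable.

For these weights Xu \cite{X} studied the almost everywhere convergence of the
Poisson, de la Vall\'ee Poussin and Ces\`aro means. The weak type inequality
for his maximal function was obtained in its standard form in \cite{DX}, and
the critical Ces\`aro index for the group $\ZZ_2^{d+1}$ was found in
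\cite{DWY}. Behind these results lies the question of whether any summation
method is needed when $f\in L^2$, or at least when $f$ is continuous. In one
variable none is needed for trigonometric series, by the theorem of Carleson
\cite{C,H}, nor for generalized Jacobi weights with a Dini continuous factor
\cite{B}. In several variables there is Fefferman's theorem on polygonal sums
\cite{F2}, which covers the Chebyshev weight on the cube. For any weight the
Menshov--Rademacher theorem (see \cite{KS}) gives
\begin{equation}\label{eq:MR}
 S_n(W;f,x)=o(\log n)\quad\hbox{a.e.},\qquad f\in L^2(W).
\end{equation}
This estimate uses nothing but orthogonality.

Our main result, Theorem \ref{thm:main}, shows that for $d\ge2$ nothing better
than \eqref{eq:MR} is true for continuous weights. Let $W$ be the constant
weight on an arbitrary convex body, or one of the weights above, and let
$1\le\lambda_n=o(\log n)$. Then there are a continuous function $w$, as close
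to $1$ as we wish, and a continuous function $f$ such that
\begin{equation}\label{eq:div}
 \limsup_{n\to\infty}\frac{|S_n(wW;f,x)|}{\lambda_n}=\infty
 \qquad\hbox{for almost every $x$.}
\end{equation}
On a convex body this holds for a generic pair $(w,f)$. Unbounded divergence
occurs already for factors $w$ with any prescribed modulus of continuity
$\omega$ such that $\omega(t)\log(1/t)\to\infty$. In the opposite direction,
we prove for arbitrary compactly supported measures that a Dini continuous
factor does not affect the $L^2$ boundedness of $\sup_n|S_nf|$. On the cube it
follows that Carleson's theorem holds for all factors with modulus
$\log^{-\alpha}(1/t)$ if $\alpha>1$, and fails for some of them if $\alpha<1$.

Two recent counterexamples belong to the same circle of questions. Zhang
\cite{Z} found smooth metrics on the torus for which the eigenfunction
expansion of an $L^2$ function diverges on a set of positive measure, and
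Denisov \cite{D} showed that the pointwise asymptotics of orthogonal
polynomials on the circle can fail in the Szeg\H{o} class. Our construction
starts from Fefferman's example $e^{iNxy}$ for rectangular sums \cite{F1}.
That example needs two independent frequency cutoffs, whereas $S_n$ has only
one. The new point is that the weight can supply the second, and that it can be
chosen so that the perturbed partial sums are computed from a finite algebraic
identity, \eqref{eq:identity} below. The weight is essential to this argument.
We do not settle the case $w=1$ on the sphere, the analogue of Lusin's problem
for spherical sums of multiple Fourier series.

The main theorem is proved in Section 2. The ball, the simplex and the sphere
are treated in Section 3, and Section 4 contains the positive results.

\section{Almost everywhere divergence on a convex body}

\subsection{Background}
Throughout this section $d\ge2$ and $K\subset\RR^d$ is a compact convex set
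with nonempty interior. The Lebesgue measure of a set $E$ is denoted by $|E|$.

\begin{defn}
A weight $W\in L^1(K)$ is called admissible if it is positive and locally
Lipschitz on an open set $U\subset K$ of full measure, and
$W^{-\gamma}\in L^1(K)$ for some $\gamma>0$.
\end{defn}

By a modulus we mean a nondecreasing function $\omega:(0,\infty)\to(0,1]$ for
which $\omega(t)/t$ is nonincreasing. Let $\Lambda_\omega$ be the closure of
the real Lipschitz functions on $K$ in the norm
$$
 \|w\|_\omega=\|w\|_\infty+\sup_{x\ne y}\frac{|w(x)-w(y)|}{\omega(|x-y|)},
$$
and let $\Lambda_\omega^+$ be the open set of its positive elements. We allow
$\omega\equiv1$, in which case $\Lambda_\omega$ is the space $C(K)$ of real
continuous functions.

\begin{thm}\label{thm:main}
Let $W$ be admissible, let $\omega$ be a modulus, and suppose that
\begin{equation}\label{eq:lambda}
 1\le\lambda_n=o\big(\omega(1/n)\log n\big).
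\end{equation}
Then \eqref{eq:div} holds for all pairs $(w,f)$ in a dense $G_\delta$ subset
of $\Lambda_\omega^+\times C(K)$.
\end{thm}

We shall use Markov's inequality $\|\nabla p\|_\infty\le cn^2\|p\|_\infty$ for
$p\in\Pi_n^d$ on $K$ (\cite{W}). It shows that $|p|\ge\|p\|_\infty/2$ on a
subset of $K$ of measure at least $cn^{-2d}$. By H\"older's inequality and the
integrability of $W^{-\gamma}$, the integral of $W$ over this subset is bounded
below by a power of $n$. Hence there is an exponent $B$ such that
\begin{equation}\label{eq:Nik}
 \|p\|_\infty\le c\,n^B\|p\|_W,\qquad p\in\Pi_n^d,\quad n\ge1 .
\end{equation}

Until Subsection 2.5 a point $x\in U$ is fixed. The letter $c$ stands for
positive constants that may depend on $K$, $W$ and $x$. Polynomials may have
complex coefficients.

\subsection{Polynomials near an interior point}
At scale $1/n$ about $x$, the space $\Pi_n^d$ resembles the space of functions
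with spectrum in a certain convex set. Scaling limits of this kind were
obtained in \cite{KL} for the ball and the simplex, and in \cite{Hu} for
centrally symmetric bodies. We need a version with power error terms for all
convex bodies, and we prove it directly. The geometry is that of the inscribed
ellipse method \cite{S,BLMR} and of the supporting simplices in \cite{M}.

Let $P=\{u:\la u,y-x\ra\le1\hbox{ for all }y\in K\}$. This is a convex body
with $0$ in its interior. A finite family $(\pi_i,u_i)$ is called balanced if
$\pi_i>0$, $u_i\in P$, $\sum\pi_i=1$ and $\sum\pi_iu_i=0$. Consider all vectors
$$
 \sum\pi_i\phi_iu_i,\qquad (\pi_i,u_i)\hbox{ balanced},\quad \phi_i\in\RR,
 \quad\sum\pi_i\phi_i^2\le1 .
$$
They form a bounded symmetric neighborhood of $0$, which is convex because two
families can be mixed. Its Minkowski functional is a norm $\rho$. By the
Cauchy--Schwarz inequality the dual norm is
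$$
 \rho^*(\tau)=\sup\Big\{\Big(\sum\pi_i\la u_i,\tau\ra^2\Big)^{1/2}:
 (\pi_i,u_i)\hbox{ balanced}\Big\}.
$$

\begin{lem}\label{lem:ellipse}
If $\rho^*(\tau)\le1$, there is a vector $\tau'$ with $|\tau'|\le c$ such that
$x+\tau\sin\theta+\tau'(1-\cos\theta)\in K$ for all $\theta$.
\end{lem}

\begin{proof}
The least concave majorant of $u\mapsto\la u,\tau\ra^2$ on $P$ takes the value
$\rho^*(\tau)^2\le1$ at the interior point $0$. A supporting plane there gives
$\tau'$ with $\la u,\tau\ra^2\le1-2\la u,\tau'\ra$ on $P$. In particular
$\la u,\tau'\ra\le1/2$ on $P$, so that $|\tau'|\le c$. For $u\in P$,
$$
 \la u,\tau\sin\theta+\tau'(1-\cos\theta)\ra
 \le\la u,\tau'\ra+\big(\la u,\tau\ra^2+\la u,\tau'\ra^2\big)^{1/2}\le1,
$$
and the bipolar theorem finishes the proof.
\end{proof}

\begin{lem}\label{lem:wave}
Let $0<\eta<1/2$, $\rho(\xi)<1-\eta$ and $n\ge1$. There is $Q\in\Pi_n^d$ such
that $|Q|\le c$ on $K$ and, for $h$ in a fixed neighborhood of $0$,
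$$
 \big|Q(x+h)-e^{in\la\xi,h\ra}\big|\le c\,n|h|^2+c\,e^{-c\eta^3n}.
$$
\end{lem}

\begin{proof}
Write $\xi=\sum_{j=1}^q\pi_j\phi_ju_j$ with a balanced family and
$\sum\pi_j\phi_j^2\le(1-\eta)^2$. Carath\'eodory's theorem, applied to the
points $(u_j,\phi_ju_j,\phi_j^2)$, allows us to take $q\le2d+2$.

We first remove small weights. Fix $c_1>0$ with $-c_1P\subset P$. Replace
$\pi_j$ by $\pi_j'=(1-\eta)\pi_j+\eta c_1/(q+qc_1)$ and $\phi_j$ by
$\pi_j\phi_j/\pi_j'$, and adjoin the points $-c_1u_j$ with weights
$\eta/(q+qc_1)$ and with $\phi=0$. Then subtract from $\phi$ its mean. The
result is a balanced family of at most $4d+4$ points with
$$
 \xi=\sum\pi_j\phi_ju_j,\qquad\pi_j\ge c\eta,\qquad\sum\pi_j\phi_j=0,\qquad
 \sum\pi_j\phi_j^2\le1-\eta .
$$

The affine functions $\ell_j(y)=1-\la u_j,y-x\ra$ are nonnegative on $K$, and
$\sum\pi_j\ell_j=1$. For each choice of signs $\sigma_j=\pm1$ put
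$v_j=\sigma_j\sqrt{\ell_j(y)}$, and define
$$
 Z_\sigma(y)=\sum_j\pi_j(1-i\phi_j)v_j,\qquad
 Q=\frac12\sum_\sigma Z_\sigma^{2n}.
$$
The sum is even in each $\sqrt{\ell_j}$, so that $Q\in\Pi_n^d$. Let
$$
 V=1-\Big(\sum\pi_jv_j\Big)^2=\sum_{j<k}\pi_j\pi_k(v_j-v_k)^2 .
$$
Since $\phi$ has mean zero, $(\sum\pi_j\phi_jv_j)^2\le(1-\eta)V$. Hence
$|Z_\sigma|^2\le1-\eta V\le1$ on $K$, and $|Q|\le c$.

Near $x$ all $\ell_j\ge1/2$. If the signs are not all equal, then
$V\ge c\eta^2$ there, and $|Z_\sigma|^{2n}\le e^{-c\eta^3n}$. For the two
remaining choices, Taylor's formula gives
$\pm Z_\sigma(x+h)=e^{i\la\xi,h\ra/2}+O(|h|^2)$. Raising this to the power
$2n$ and using $|Z_\sigma|\le1$ completes the proof.
\end{proof}

We write $\hat g$ for the unitary Fourier transform on $L^2(\RR^d)$.

\begin{prop}\label{prop:local}
Let $L$ be a large integer, $N=L^{2d+7}$ and $N/2\le n\le2N$. Let
$g\in L^2(\RR^d)$ be supported in $|z|\le L$, and put
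$g^\sharp(y)=N^{d/2}g(N(y-x))$. Then
\begin{equation}\label{eq:inner}
 \inf_{p\in\Pi_n^d}\|g^\sharp-p\|_W\le
 c\,\|\hat g\|_{L^2(\rho>n/N-1/L)}+cL^{-1}\|g\|_2 ,
\end{equation}
and for every $p\in\Pi_n^d$ with $\|p\|_W\le1$,
\begin{equation}\label{eq:outer}
 \Big|\int g^\sharp\,\bar p\,dy\Big|\le
 c\,\|\hat g\|_{L^2(\rho<n/N+1/L)}+cL^{-1}\|g\|_2 .
\end{equation}
\end{prop}

\begin{proof}
Let $\|g\|_2=1$ and write $y=x+z/N$. For $|z|\le L^3$ the weight $W(y)$ is
comparable to $1$.

To prove \eqref{eq:inner}, take an odd integer $m\in[N/L^2,2N/L^2]$, put
$k=d(2d+7)$, and let
$$
 J(y)=\Big(\frac{\sin(m\arcsin r)}{mr}\Big)^{2k},\qquad
 r=\frac{|y-x|}{\diam K}.
$$
This is a polynomial in $y$ of degree at most $2km$. On $K$ it satisfies
$0\le J\le1$, with $1-J\le cL^{-2}$ for $|z|\le L$ and $J\le cN^{-2d}$ for
$|z|\ge L^3$.

Let $g_1$ be the part of $g$ with spectrum in $\Omega=\{\rho\le n/N-1/L\}$. On
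$|z|\le L^3$ it is a uniform limit of finite sums $\sum a_je^{i\la\xi_j,z\ra}$
with $\xi_j\in\Omega$ and $\sum|a_j|\le c$. If $n'=n-2km$, then
$\rho(N\xi/n')<1-1/(4L)$ on $\Omega$. Lemma \ref{lem:wave} therefore gives
$Q\in\Pi_{n'}^d$ with $|Q|\le c$ on $K$ and $|Q(y)-g_1(z)|\le cL^6/N$ for
$|z|\le L^3$. Take $p=N^{d/2}JQ$. The identity
$$
 JQ-g=J(Q-g_1)+J(g_1-g)+(J-1)g
$$
shows that the region $|z|\le L^3$ contributes at most
$c(L^{6+3d/2}/N+\|g-g_1\|_2+L^{-2})$ to $\|g^\sharp-p\|_W$. On the rest of $K$
we have $g^\sharp=0$ and $|p|\le c/N$. This proves \eqref{eq:inner}.

For \eqref{eq:outer}, let $\chi$ be smooth, equal to $1$ for $|z|\le1$ and to
$0$ for $|z|\ge2$. Write $g=\chi(z/L^2)(g_1+g_2)$, where now $g_1$ is the part
of $g$ with spectrum in $\{\rho<n/N+1/L\}$. By the Cauchy--Schwarz inequality,
$g_1$ contributes at most $c\|g_1\|_2$. For $g_2$ it is enough to show that
$$
 I(\xi)=\int\chi(z/L^2)e^{i\la\xi,z\ra}\bar p(x+z/N)\,dz
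$$
satisfies, for every $q$,
\begin{equation}\label{eq:I}
 |I(\xi)|\le c_qL^{2d}N\big(L\rho(\xi)\big)^{-q}\|p\|_\infty,\qquad
 \rho(\xi)\ge n/N+1/L .
\end{equation}
Indeed, by \eqref{eq:Nik} and Fourier inversion, $g_2$ then contributes at
most $c/L$ once $q$ is large.

Choose $\tau$ with $\rho^*(\tau)=1$ and $\la\xi,\tau\ra=\rho(\xi)$. With
$\tau'$ from Lemma \ref{lem:ellipse} and $\eta=1/(12L)$, let
$$
 h(\theta)=(1-\eta)\big(\tau\sin\theta+\tau'(1-\cos\theta)\big),\qquad
 H(v)=NL^{-2}h(L^2v/N),\quad|v|\le1 .
$$
By convexity, $x+z/N+h(\theta)\in K$ for all $\theta$ when $|z|=O(L^2)$. For
such $z$,
$$
 \bar p(x+z/N+h(\theta))=\sum_{|l|\le n}a_l(z)e^{il\theta},\qquad
 |a_l(z)|\le\|p\|_\infty .
$$
Replacing $z$ by $z+L^2H(v)$ in $I(\xi)$ gives, for each $v$,
$$
 I(\xi)=\sum_{|l|\le n}\int a_l(z)e^{i\la\xi,z\ra}
 \chi\big(z/L^2+H(v)\big)e^{i\Phi_l(v)}dz,
$$
where $\Phi_l(v)=L^2(\la\xi,H(v)\ra+lv/N)$. We have
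$n/N\le(1-4\eta)\rho(\xi)$ and $H'=(1-\eta)\tau+O(L^2/N)$. Consequently
$\Phi_l'\ge2\eta L^2\rho(\xi)=L\rho(\xi)/6$, while the higher derivatives of
$\Phi_l$ are $O(\rho(\xi))$. Average in $v$ against a smooth bump function on
$(-1,1)$ and integrate by parts $q$ times. This gives \eqref{eq:I}.
\end{proof}

\subsection{A double trigonometric sum}
The next lemma is a discrete form of Fefferman's example \cite{F1}. Let $M$ be
a large integer, and let $m(t)$ be the $2\pi$-periodic function equal to
$\lfloor Mt/2\pi\rfloor$ on $[0,2\pi)$. For $0\le j<M$ put
$\psi_j=\sin^2(\pi j/M)$ and
\begin{align*}
 f_j^-(s,t)&=\frac{\psi_je^{ijt}}{M}\sum_{0\le\alpha<m(t)}
 e^{i\alpha(s-2\pi j/M)},\\
 f_j^+(s,t)&=\frac{\psi_je^{ijt}}{M}\sum_{m(t)\le\alpha<M}
 e^{i\alpha(s-2\pi j/M)} .
\end{align*}
The sum $f_j=f_j^-+f_j^+$ has the single frequency $j$ in $t$. We write
$F_k^\pm=\sum_{j<k}f_j^\pm$ and $F_k=\sum_{j<k}f_j$.

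\begin{lem}\label{lem:sum}
The functions $F_M^\pm$ are bounded by an absolute constant. If
$s,t\in[\delta,2\pi-\delta]$ and $k=m(s)$, then
$$
 F_k(s,t)=O_\delta(1),\qquad
 |F_k^-(s,t)|=\frac{\sin^2(s/2)}{2\pi}\log M+O_\delta(1).
$$
\end{lem}

\begin{proof}
Extended by zero, the sequence $\psi_j$ has second differences $O(M^{-2})$.
Two summations by parts give
$$
 \Big|\frac1M\sum_j\psi_je^{ij\theta}\Big|\le
 c\big(1+M\dist(\theta,2\pi\ZZ)\big)^{-2}.
$$
Taking $\theta=t-2\pi\alpha/M$ and summing over $\alpha$ bounds $F_M^\pm$.

Now let $\sigma=Ms/2\pi$. For $0\le j<k$ we have $\sigma-j\ge1$ and
$0<s-2\pi j/M\le2\pi-\delta$, so that
$$
 \frac{\psi_j}{M(e^{i(s-2\pi j/M)}-1)}
 =\frac{\sin^2(s/2)}{2\pi i(\sigma-j)}+O_\delta(M^{-1}).
$$
Summing the geometric series in $\alpha$, we get for $0\le m\le M$
$$
 \sum_{j<k}\frac{\psi_je^{ijt}}M\sum_{0\le\alpha<m}e^{i\alpha(s-2\pi j/M)}
 =\frac{\sin^2(s/2)}{2\pi i}
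 \Big[e^{ims}G\Big(t-\frac{2\pi m}M\Big)-G(t)\Big]+O_\delta(1),
$$
where $G(\theta)=\sum_{0\le j<k}e^{ij\theta}/(\sigma-j)$. The coefficients of
$G$ are monotone and at most $1$, hence $G(t)=O_\delta(1)$. The choice $m=M$
gives the bound for $F_k$. If $m=m(t)$, then $\theta=t-2\pi m/M$ lies in
$[0,2\pi/M)$, so that $e^{ij\theta}=e^{i\sigma\theta}+O((\sigma-j)/M)$ and
$|G(\theta)|=\log M+O_\delta(1)$.
\end{proof}

\subsection{Construction of the weight}
The sums $F_k$ are bounded, whereas the sums $F_k^-$ are large. We now choose a
weight on a small ball that forces $F_k^-$ to appear in $S_n$.

\begin{prop}\label{prop:ball}
Assume \eqref{eq:lambda}, and let $x\in U$, $0<\delta<1/8$ and $\Gamma>0$.
There are arbitrarily small closed balls $D$ centered at $x$, each with a real
Lipschitz function $v$ and a complex function $g$ supported in $D$, such that
\begin{enumerate}
\item $\|v\|_\omega\le\delta$ and $|g|\le C_0$, where $C_0$ is an absolute
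constant;
\item if $1/2\le w\le2$ on $K$ and $w=1+v$ on $D$, then
$$
 \sup_{n\ge\Gamma}\frac{|S_n(wW;g,y)|}{\lambda_n}>\Gamma
$$
for all $y\in D$ outside a set of measure at most $(d+2)\delta|D|$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it Step 1: two frequencies.} By Alexandrov's theorem the convex function
$\rho$ has a second order Taylor expansion at almost every point. Its gradients
at these points are not all parallel, for otherwise the norm $\rho$ would be
constant along a line; here we use $d\ge2$. By homogeneity there are two such
points $\xi_0,\xi_1$ with $\rho(\xi_i)=1$ and with linearly independent
gradients $\nu_0,\nu_1$. For all $\xi$ and $\zeta$,
\begin{equation}\label{eq:tangent}
 \la\nu_i,\xi_i\ra=1,\qquad|\la\nu_i,\xi\ra|\le\rho(\xi),\qquad
 \rho(\xi_i+\zeta)\le1+\la\nu_i,\zeta\ra+c|\zeta|^2 .
\end{equation}
We have $|\la\nu_0,\xi_1\ra|<1$, since otherwise one of $\pm\nu_0$ would be a
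subgradient at $\xi_1$ and so equal $\nu_1$. Likewise
$|\la\nu_1,\xi_0\ra|<1$. Therefore
\begin{equation}\label{eq:outside}
 \rho(2\xi_0\pm\xi_1)>1,\qquad\rho(2\xi_1\pm\xi_0)>1 .
\end{equation}
Choose $\zeta_0,\zeta_1$ with $\la\nu_i,\zeta_j\ra=1$ for $i=j$ and $0$
otherwise.

{\it Step 2: the identity.} For a large integer $M$ put
$$
 a=M^{-10},\quad b=M^{-15},\quad R=M^6,\quad L=M^{40},\quad N=L^{2d+7},\quad
 \ve=c_0\delta\,\omega(1/N),
$$
where $c_0\le1$ is a small constant fixed below. We use the variables
$$
 z=N(y-x),\qquad s=a\la\zeta_1,z\ra,\qquad t=b\la\zeta_0,z\ra ,
$$
and regard functions of $(s,t)$ as functions of $z$ or of $y$. Define the
unimodular functions
$$
 u=e^{i(1/2-m(t))s-iRt},\qquad e_1=e^{i\la\xi_1-\xi_0,z\ra}u,\qquad
 e_2=e^{i\la-\xi_1-\xi_0,z\ra}u,
$$
and set
$$
 w_*=1+\ve(e_1+\bar e_1+e_2+\bar e_2),\qquad
 p_j=e^{i\la\xi_0,z\ra}\big(f_j-\ve e_1f_j^--\ve e_2f_j^+\big).
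$$
Multiplying out and using $f_j^-+f_j^+=f_j$, we obtain
\begin{equation}\label{eq:identity}
 w_*p_j=e^{i\la\xi_0,z\ra}\big[(1-\ve^2)f_j+\ve e_1f_j^++\ve e_2f_j^-
 -\ve^2e_1e_2f_j+r_j\big],
\end{equation}
where
$$
 r_j=\ve(\bar e_1+\bar e_2)f_j-\ve^2(e_1^2+e_1\bar e_2)f_j^-
 -\ve^2(e_2^2+\bar e_1e_2)f_j^+ .
$$
Thus multiplication by $w_*$ exchanges $f_j^-$ and $f_j^+$ in the terms of
first order, and leaves a multiple of $f_j$ at the frequency $\xi_0$.

{\it Step 3: the spectra.} Up to a constant factor, each term of $p_j$ and of
\eqref{eq:identity} has the form $e^{i\la\xi_*,z\ra}u^l\varphi$, where
$-1\le l\le2$ and $\varphi$ is $f_j$ or $f_j^\pm$. The periodic function
$e^{-ilm(t)s}\varphi$ is bounded by $1$, is a trigonometric polynomial of
degree at most $3M$ in $s$, and has variation $O(M)$ in $t$ over a period.
Replace it by its Fourier partial sum of order $R$ in $t$. The error has norm
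$O(M/\sqrt R)=O(M^{-2})$ in $L^2([0,2\pi]^2)$, and hence norm
$O(M^{-2}L^{d/2})$ in $L^2(|z|\le L)$. No new frequencies in $s$ are created,
and $f_j$ itself is unchanged.

After this replacement each term is a sum of $O(M^7)$ exponentials
$e^{i\la\xi,z\ra}$ with bounded coefficients, where
$$
 \xi=\xi_*+a\alpha\zeta_1+b\beta\zeta_0,\qquad|\alpha|\le4M,\quad
 |\beta+lR|\le R .
$$
In particular $|\xi-\xi_*|^2\le cM^{-18}$. From \eqref{eq:tangent} and the
symmetry of $\rho$ we get the following bounds; the common factor
$e^{i\la\xi_0,z\ra}$ is omitted in the first column.
$$
\begin{array}{c|c|c|l}
 \hbox{term}&\xi_*&\hbox{frequencies}&\hbox{bound}\\ \hline
 f_j&\xi_0&\beta=j&1+bj\le\rho(\xi)\le1+bj+cM^{-18}\\
 e_1f_j^-&\xi_1&\alpha\le-1/2&\rho(\xi)\le1-a/2+cM^{-18}\\
 e_2f_j^+&-\xi_1&\alpha\ge1/2&\rho(\xi)\le1-a/2+cM^{-18}\\
 e_1f_j^+&\xi_1&\alpha\ge1/2&\rho(\xi)\ge1+a/2\\
 e_2f_j^-&-\xi_1&\alpha\le-1/2&\rho(\xi)\ge1+a/2\\
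 e_1e_2f_j&-\xi_0&\beta\le-R&\rho(\xi)\ge1+bR
\end{array}
$$
For the terms of $r_j$, one of $\pm\xi_*$ is a vector in \eqref{eq:outside},
so that $\rho(\xi)\ge1+c$. Since $M^{-18}=o(b)$ and $bM=o(a)$, we conclude that
all frequencies of $p_j$ satisfy $\rho\le1+b(j+1/8)$, while all frequencies of
$w_*p_j$ satisfy $\rho\ge1+bj$.

Let $\mathbf 1$ be the characteristic function of $|z|\le(1-\delta)L$. Outside
$\{\rho\le b/8\}$ its Fourier transform has $L^2$ norm
$O(L^{d/2}(Lb)^{-1/2})$, and $M^7(Lb)^{-1/2}\le M^{-2}$. Hence the functions
$g_j=\mathbf 1p_j$, as functions of $z$, satisfy
\begin{equation}\label{eq:spectra}
 \|\widehat{g_j}\|_{L^2(\rho>1+b(j+1/4))}+
 \|\widehat{w_*g_j}\|_{L^2(\rho<1+b(j-1/4))}\le cM^{-2}L^{d/2}.
\end{equation}

{\it Step 4: the functions $v$ and $g$.} Let $D=\{y:|y-x|\le L/N\}$ and
$g=\sum_{j<M}g_j$. By Lemma \ref{lem:sum}, $|g|\le C_0$. Put
$$
 v=\chi(z)\,\vartheta(t)\,(w_*-1),\qquad
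 \vartheta(t)=\min\{1,M^5\dist(t,2\pi\ZZ/M)\},
$$
where $0\le\chi\le1$ has Lipschitz constant at most $1$, equals $1$ for
$|z|\le(1-\delta)L$ and vanishes for $|z|\ge L$. The factor $\vartheta$
vanishes at the jumps of $m(t)$, and $aM+bR\le1$. Hence $v$ has Lipschitz
constant at most $c\ve$ in $z$, and
$$
 |v(y)-v(y')|\le c\ve\min\{1,N|y-y'|\}
 \le c\ve\,\frac{\omega(|y-y'|)}{\omega(1/N)} .
$$
As $|v|\le4\ve$, we have $\|v\|_\omega\le\delta$ for a suitable $c_0$
independent of $M$. This proves (1).

{\it Step 5: the partial sums.} Let $w$ be as in (2), write $S_n$ for
$S_n(wW;\cdot)$, and put
$$
 n_k=\lfloor N(1+b(k-1/2))\rfloor,\qquad0\le k<M .
$$
If $j<k$, then $1+b(j+1/4)\le n_k/N-1/L$. By \eqref{eq:inner} and
\eqref{eq:spectra},
$$
 \|S_{n_k}g_j-g_j\|_{wW}\le cM^{-2}|D|^{1/2}.
$$
On the support of $g_j$ we have $W=W(x)+O(L/N)$, and $w=w_*$ outside a set of
measure $O(M^{-4}|D|)$. Thus $wWg_j$ differs from $W(x)w_*g_j$ by
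$O(M^{-2}|D|^{1/2})$ in $L^2(D)$. If $j\ge k$, then
$1+b(j-1/4)\ge n_k/N+1/L$, so that \eqref{eq:outer} and \eqref{eq:spectra} give
$$
 \|S_{n_k}g_j\|_{wW}=\sup_{p\in\Pi^d_{n_k},\ \|p\|_{wW}\le1}
 \Big|\int g_j\,\bar p\,wW\,dy\Big|\le cM^{-2}|D|^{1/2}.
$$
Adding these estimates over $j$ and then their squares over $k$, we get
$$
 \sum_k\Big\|S_{n_k}g-\sum_{j<k}g_j\Big\|_{L^2(D)}^2\le\frac{c|D|}{M}.
$$
Consequently, on $|z|\le(1-\delta)L$ and outside a set of measure $c|D|/M$,
\begin{equation}\label{eq:Sn}
 \Big|S_{n_k}g-e^{i\la\xi_0,z\ra}\big[(1-\ve e_2)F_k-\ve(e_1-e_2)F_k^-\big]
 \Big|\le1\qquad\hbox{for all $k$.}
\end{equation}

Discard also the points at which $s$ or $t$ is within $\delta$ of $2\pi\ZZ$,
and those at which $|e_1-e_2|=2|\sin\la\xi_1,z\ra|<\delta$. For large $M$ the
total measure removed from $D$ is at most $(d+2)\delta|D|$. At a remaining
point take $k=m(s)$. By \eqref{eq:Sn} and Lemma \ref{lem:sum}, and since $N$ is
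a fixed power of $M$,
$$
 |S_{n_k}g(y)|\ge c_\delta\,\omega(1/N)\log N-O_\delta(1).
$$
As $N/2\le n_k\le2N$, condition \eqref{eq:lambda} shows that the right hand
side exceeds $\Gamma\lambda_{n_k}$ for all large $M$. This proves (2).
\end{proof}

\subsection{Almost everywhere divergence of the partial sums}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a positive integer $\Gamma$ let
$$
 E_\Gamma(w,f)=\Big\{y\in K:\sup_{n\ge\Gamma}|S_n(wW;f,y)|/\lambda_n>\Gamma\Big\},
$$
and let $\mathcal G_\Gamma$ be the set of pairs in
$\Lambda_\omega^+\times C(K)$ for which $|K\setminus E_\Gamma|<1/\Gamma$. The
sets $E_\Gamma$ decrease, so that every pair in $\bigcap\mathcal G_\Gamma$
satisfies \eqref{eq:div}. By Baire's theorem it suffices to show that each
$\mathcal G_\Gamma$ is open and dense.

For fixed $n$, the polynomial $S_n(wW;f)$ depends continuously on $w$ in the
uniform norm and on $f$ in $L^2(W)$. If $|K\setminus E_\Gamma|<1/\Gamma$, the
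same inequality holds with finitely many $n$ and a slightly larger threshold.
It therefore persists under small changes of $w$ and $f$ in these norms. In
particular $\mathcal G_\Gamma$ is open.

To prove density, let $w_0$ be positive and Lipschitz, let $f_0\in C(K)$, and
let $\delta$ be small. The weight $w_0W$ is admissible. Apply Proposition
\ref{prop:ball} to it at every point of $U$, with $\Gamma/\delta^2$ in place of
$\Gamma$. By Vitali's covering theorem, finitely many disjoint balls $D_i$ so
obtained cover $K$ up to measure $\delta|K|$. Let $v_i$ and $g_i$ be the
functions attached to $D_i$, and set
$$
 w=w_0\Big(1+\sum v_i\Big),\qquad
 f=f_0+\delta\sum\operatorname{Re}(Z_ig_i),
$$
where the $Z_i$ are independent and uniformly distributed in the unit disc.
Since the supports are disjoint, $\|w-w_0\|_\omega\le c(w_0,\omega)\delta$ and
$|f-f_0|\le C_0\delta$.

Let $y\in D_i$ lie outside the exceptional set of Proposition \ref{prop:ball},
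and choose $n\ge\Gamma$ with $|S_n(wW;g_i,y)|>\Gamma\lambda_n/\delta^2$. When
the other variables are fixed, $S_n(wW;f,y)$ is a constant plus
$\delta\operatorname{Re}(Z_iS_n(wW;g_i,y))$. The inequality
$|S_n(wW;f,y)|\le\Gamma\lambda_n$ then confines $Z_i$ to a strip of width
$2\delta$, which has probability at most $2\delta$. By Fubini's theorem there
is a choice of the $Z_i$ for which
$$
 |K\setminus E_\Gamma(w,f)|\le(d+5)\delta|K|<1/\Gamma .
$$
Finally, replace $f-f_0$ by a continuous function bounded by $C_0\delta$ and
sufficiently close to it in $L^2(W)$. The resulting pair belongs to
$\mathcal G_\Gamma$ and is within $O(\delta)$ of $(w_0,f_0)$.
\end{proof}

The Menshov--Rademacher theorem states that the expansion of $f$ converges
almost everywhere if $\sum\|\proj_nf\|^2\log^2n<\infty$. For continuous
weights the factor $\log^2n$ is exact.

\begin{cor}\label{cor:Weyl}
Let $W$ be admissible and let $1\le\lambda_n=o(\log n)$ be nondecreasing. For a
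generic positive $w\in C(K)$ there is $g\in L^2(wW)$ with
$\sum\lambda_n^2\|\proj_ng\|_{wW}^2<\infty$ whose partial sums $S_n(wW;g)$ are
unbounded almost everywhere.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} with $\omega\equiv1$ and the Kuratowski--Ulam
theorem, for a generic $w$ there is an $f$ satisfying \eqref{eq:div}. Put
$g=\sum\lambda_n^{-1}\proj_nf$. If the partial sums of $g$ are bounded at $y$,
summation by parts gives $S_n(wW;f,y)=O(\lambda_n)$. This happens only on a
null set.
\end{proof}

\section{Almost everywhere divergence on $B^d$, $T^d$ and $S^d$}

The function $h_\kappa$ in \eqref{eq:h} is smooth and positive off finitely
many hyperplanes. By H\"older's inequality, a small negative power of it is
integrable on the ball and on the sphere. It follows that $W^B_{\kappa,\mu}$ is
admissible, and the substitution $x_i\mapsto x_i^2$ shows the same for
$W^T_{\kappa,\mu}$. For the sphere we use the correspondence with the ball
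that was employed in \cite{X}, but in the reverse direction.

\begin{thm}\label{thm:classical}
Let $d\ge2$, and let $W$ be $W^B_{\kappa,\mu}$ on $B^d$, $W^T_{\kappa,\mu}$ on
$T^d$, or $h_\kappa^2$ on $S^d$. Assume \eqref{eq:lambda}. For every $\ve>0$
there are continuous functions $w$ and $f$ on the domain such that
$$
 |w-1|\le\ve,\qquad|w(x)-w(y)|\le\ve\,\omega(|x-y|),
$$
and \eqref{eq:div} holds.
\end{thm}

\begin{proof}
On $B^d$ and $T^d$ this is contained in Theorem \ref{thm:main}. On $S^d$,
rotate the coordinates so that $h_\kappa$ is even in $x_{d+1}$. If $\kappa\ne0$
this is achieved by taking a root along the last axis. The weight
$$
 W_0(x)=\frac{h_\kappa^2\big(x,\sqrt{1-|x|^2}\big)}{\sqrt{1-|x|^2}},\qquad
 x\in B^d,
$$
is admissible. Choose $w$ and $f$ for $W_0$ by Theorem \ref{thm:main}, with
$\|w-1\|_\omega\le\ve$, and regard them as functions of $(x,x_{d+1})\in S^d$.
The required bounds for $w$ are preserved.

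Both $f$ and $wh_\kappa^2$ are even in $x_{d+1}$, hence so is
$S_n(wh_\kappa^2;f)$. On the sphere, the polynomials of degree at most $n$ that
are even in $x_{d+1}$ are exactly the elements of $\Pi_n^d$. The inner product
of two even functions is twice their inner product in $L^2(wW_0)$. Therefore
$$
 S_n\big(wh_\kappa^2;f,(x,x_{d+1})\big)=S_n(wW_0;f,x),
$$
and \eqref{eq:div} follows, since null sets in $B^d$ lift to null sets in
$S^d$.
\end{proof}

\section{Maximal function and almost everywhere convergence for Dini weights}

In this section $\mu$ is any finite positive measure supported in a closed cube
$I$, of any dimension. Let $S_n^\mu$ be the orthogonal projection of $L^2(\mu)$
onto the polynomials of degree at most $n$, and define
$$
 S_*^\mu f=\sup_n|S_n^\mu f|,\qquad
 A(\mu)=\sup\{\|S_*^\mu f\|_{L^2(\mu)}:\|f\|_{L^2(\mu)}\le1\}.
$$
Since polynomials are dense, $A(\mu)<\infty$ implies that $S_n^\mu f\to f$
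almost everywhere for all $f\in L^2(\mu)$.

\begin{lem}\label{lem:step}
Let $d\mu=(1+q)\,d\nu$, where $q$ is a real polynomial of degree at most $2^r$
and $|q|\le\ve\le1/2$ on $I$. Then $A(\nu)\le e^{6(r+1)\ve}A(\mu)$.
\end{lem}

\begin{proof}
Let $g_n=S^\nu_{n+2^r}f-S_n^\nu f$ and $\tilde q=q/(1+q)$. If $p$ has degree at
most $n$, then
$$
 \int(f-S_n^\nu f)\,\bar p\,d\mu=\int(f-S_n^\nu f)\,q\bar p\,d\nu
 =\int g_n\,q\bar p\,d\nu=\int\tilde qg_n\,\bar p\,d\mu .
$$
In other words, $S_n^\mu f-S_n^\nu f=S_n^\mu(\tilde qg_n)$. For an interval $J$
of integers, let $\Delta_Jf$ be the part of the $\nu$-expansion of $f$ with
degrees in $J$. The interval $(n,n+2^r]$ is a disjoint union of dyadic
intervals, at most two of each length $2^i$, $0\le i\le r$. Hence
$$
 S_*^\nu f\le S_*^\mu f+2\sum_{i=0}^r
 \Big(\sum_{J\ \rm dyadic,\ |J|=2^i}|S_*^\mu(\tilde q\Delta_Jf)|^2\Big)^{1/2}.
$$
Take norms in $L^2(\mu)$. Since $|\tilde q|\le2\ve$ and the functions
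$\Delta_Jf$ with $|J|=2^i$ are orthogonal in $L^2(\nu)$, we obtain
$$
 A(\nu)\le\Big(\frac{1+\ve}{1-\ve}\Big)^{1/2}\big(1+4(r+1)\ve\big)A(\mu),
$$
which implies the stated bound.
\end{proof}

A function is Dini continuous if its modulus of continuity $\omega_0$ satisfies
$\int_0^1\omega_0(t)\,dt/t<\infty$. A positive Dini continuous function on a
convex body or a sphere extends to such a function on a surrounding cube, so
the next theorem applies to all the domains considered above.

\begin{thm}\label{thm:Dini}
Let $w$ be positive and Dini continuous on $I$. Then $A(w\mu)<\infty$ if and
only if $A(\mu)<\infty$.
\end{thm}

\begin{proof}
By symmetry it is enough to assume $A(\mu)<\infty$. Let $\omega_0$ be the
modulus of continuity of $\log w$, and put
$$
 \beta_j=2^{4^j},\qquad
 \ve_{j+1}=C\big(\omega_0(1/\beta_j)+\beta_j^{-1/2}\big),
$$
where $C$ is a large constant depending only on $I$. The Dini condition gives
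$\sum4^j\ve_j<\infty$. Choose $j_0$ with $\sum_{j\ge j_0}\ve_j\le1/2$, and then
an integer $m$ so large that $g=w^{-1/m}$ satisfies
$\|g-1\|_\infty\le\ve_{j_0}/2$. The modulus of continuity of $g$ is at most
$2\omega_0$.

Starting from $g_{j_0}=g$, let $1+q_j$ be a best uniform approximation of degree
at most $\beta_j$ to $g_j$ on $I$, and let $g_{j+1}=g_j/(1+q_j)$. We claim that
$\|g_j-1\|_\infty\le\ve_j/2$, which implies $\|q_j\|_\infty\le\ve_j$. Suppose
this holds up to the index $j$. The polynomial $\prod_{j_0\le i<j}(1+q_i)$ lies
between $1/2$ and $2$ and has degree at most $2\beta_j^{1/4}$. By Markov's
inequality its Lipschitz constant is $O(\beta_j^{1/2})$. Jackson's theorem now
gives
$$
 \|g_{j+1}-1\|_\infty\le2\|g_j-1-q_j\|_\infty
 \le c\big(\omega_0(1/\beta_j)+\beta_j^{-1/2}\big)\le\ve_{j+1}/2,
$$
which proves the claim.

Thus $g=\prod_{j\ge j_0}(1+q_j)$ uniformly on $I$. Apply Lemma \ref{lem:step}
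to the successive factors. Each fixed partial sum depends continuously on the
density, so we may pass to the limit and obtain
$$
 A(w^{1/m}\mu)\le\exp\Big(6\sum_{j\ge j_0}(4^j+1)\ve_j\Big)A(\mu).
$$
Using this inequality $m$ times completes the proof.
\end{proof}

For the Chebyshev weight $W(x)=\prod_{i=1}^d(1-x_i^2)^{-1/2}$ on $[-1,1]^d$ the
maximal inequality is known, and the two theorems together locate the critical
smoothness.

\begin{cor}
Let $d\ge2$ and $\alpha>0$, let $W$ be the Chebyshev weight, and consider the
positive functions $w$ on $[-1,1]^d$ with modulus of continuity
$O(\log^{-\alpha}(e+1/t))$. If $\alpha>1$, then $S_n(wW;f)\to f$ almost
everywhere for every such $w$ and every $f\in L^2(W)$. If $\alpha<1$, there are
such a $w$ and a continuous $f$ for which $S_n(wW;f)$ is unbounded almost
everywhere.
\end{cor}

\begin{proof}
The second statement is Theorem \ref{thm:main} with
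$\omega(t)=\log^{-\alpha}(e+1/t)$ and $\lambda_n=1$. For the first, by Theorem
\ref{thm:Dini} we need only $A(W\,dx)<\infty$, which follows as in \cite{F2}.
Under $x_i=\cos\theta_i$, the operator $S_n$ becomes the sum of a multiple
Fourier series over $|k_1|+\cdots+|k_d|\le n$. Split this series into $2^d$
pieces $F_\sigma$ according to the signs $\sigma\in\{\pm1\}^d$ of the
frequencies. On the spectrum of $F_\sigma$ the condition reads
$0\le\la\sigma,k\ra\le n$. Apply the Carleson--Hunt inequality \cite{C,H} to
$t\mapsto F_\sigma(\theta+t\sigma)$ and integrate in $\theta$.
\end{proof}

\noindent
{\it Remark.} On the sphere, Theorem \ref{thm:Dini} shows that a Dini
continuous $w$ with the divergence property of Theorem \ref{thm:classical}
would disprove the $L^2$ maximal inequality for the $h$-harmonic expansions
themselves. Whether that inequality holds remains open, even for $\kappa=0$.

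\end{document}
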